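\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmX}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remm}{Remark}
\newtheorem*{notations}{Notation}

\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\nis}{\mathrm{nis}}
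\newcommand{\zar}{\mathrm{zar}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\zf}{\mathrm{zf}}
\newcommand{\Hgp}{\mathbf H^{\mathrm{fr},\mathrm{gp}}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\renewcommand{\thesubsubsection}{0.\arabic{subsubsection}}

\begin{document}

\title{Zariski-local framed $\mathbb A^1$-homotopy theory from a relative curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F42}
\keywords{framed correspondences, Zariski fibre topology, \'etale excision}

\begin{abstract}
We give a short proof of the equivalence
\[\Hgp_{\zf}(S)\simeq \Hgp_{\nis}(S)\]
of Druzhinin and Sosnilo, where $S$ is a noetherian scheme of finite Krull dimension and $\zf$ is the Zariski fibre topology. It implies that $\DM_\zar(k)\simeq\DM(k)$ for every field $k$. We use no localisation theorem, and we do not quote the \'etale excision theorem. Both are replaced by one family of framed correspondences, cut out by two explicit equations over a relative curve.
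\end{abstract}

\maketitle

\section*{Introduction}

Voevodsky's motives, the motivic spaces of \cite{MV} and the framed motivic spaces of \cite{EHKSY} are defined by imposing Nisnevich descent. For $\A^1$-invariant presheaves with transfers, much of this condition is automatic. The first result of this kind was Voevodsky's comparison of Zariski and Nisnevich cohomology over a perfect field \cite[Theorem 5.7]{Voe}. Druzhinin and Sosnilo \cite{DS} showed that, for group-like framed presheaves, Zariski descent suffices over any field. Over a base scheme they showed that it suffices to add descent for the trivial fibre topology of \cite{DKO}. The two topologies together generate the \emph{Zariski fibre topology} $\zf$. In this note we prove their theorem directly.

\subsubsection{}
The proof in \cite{DS}, which is the only one known to us, has two large ingredients. Over a field it quotes the \'etale excision theorem for framed presheaves. That theorem is due to Garkusha and Panin \cite{GP}, and was completed in \cite{DP} for characteristic $2$ and in \cite{DK} for finite fields. To reach a general base, \cite{DS} proves a localisation theorem for $\zf$, using categories of henselised schemes and lifting properties of framed correspondences, and then argues by induction in $S^1$-spectra.

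\subsubsection{}
We replace both ingredients by the following statement. It involves no sheaf condition, and its proof is the same over all bases.

\begin{thmX}[Theorem \ref{th:standard}]\label{thA}
Let $F$ be a group-like $\A^1$-invariant framed presheaf over $S$. Let $U=\Spec A$ be the local scheme of a smooth $S$-scheme at a point $x$ over $s\in S$. Let $f\in A[t]$ be a monic polynomial that has $0$ as a simple root modulo the maximal ideal $\fm$ and is irreducible over the function field of the fibre $U_s$. Put $U'=\Spec\,(A[t]/f)_{(\fm,t)}$, with closed point $x'$. Then
\[F(U)\simeq F(U')\times_{F(U'-x')}F(U-x).\]
\end{thmX}

The proof writes down a family of correspondences with two parameters $\lambda,\mu$, see \eqref{eq:family}. Its member at $(1,0)$ plays the role of an inverse to $U'\to U$. Moving $\lambda$ gives one of the two required homotopies, and moving $\mu$ gives the other.

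Every local \'etale neighbourhood of $x$ agrees, on the fibre over $s$, with one as in Theorem \ref{thA}. For a $\zf$-sheaf, excision at $x$ depends only on that fibre. An induction on dimension then gives the main result, in which $S$ need not be separated.

\begin{thmX}[{\cite[Theorem 2]{DS}}; Theorem \ref{th:main}]\label{thB}
Let $S$ be a noetherian scheme of finite Krull dimension. Then the inclusion
\[\Hgp_\nis(S)\subset\Hgp_\zf(S)\]
is an equivalence. In particular, $\Hgp_\nis(k)\simeq\Hgp_\zar(k)$ for every field $k$.
\end{thmX}

The statements for framed motivic spectra and for Voevodsky's motives follow at once, see Corollary \ref{cor:stable}. The localisation theorem of \cite{DS} and its axiomatic framework are neither used nor reproved here.

\begin{remm}
Several ideas below are borrowed. Proving excision by correspondences of pairs on a relative curve is Voevodsky's method \cite[\S4]{Voe}, and the identities \eqref{eq:goal} have the same shape as those in \cite[\S2]{GP}. The reduction to Zariski stalks is as in \cite[\S4.1]{DS}. The proof of Lemma \ref{lm:finite} is the classical argument for contracting components of relative curves, see \cite[\S6.7]{BLR}. The substitutions of high powers come from Nagata's proof of Noether normalisation. As far as we know, the family \eqref{eq:family} and its use directly over $S$ are new.

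Besides basic scheme theory and the formal properties of framed correspondences, we quote three classical facts, each stated where it is used: the description of sheaves by distinguished squares, the local structure of \'etale morphisms, and the Brown--Gersten theorem.
\end{remm}

\subsection*{Structure of the text}
Sections \ref{sect:corr} and \ref{sect:zf} collect formal facts about correspondences and about excision. Section \ref{sect:curve} constructs the relative curve. We prove Theorem \ref{thA} in Section \ref{sect:standard}, extend it to all local neighbourhoods in Section \ref{sect:local}, and deduce Theorem \ref{thB} in Section \ref{sect:global}.

\begin{notations}
The following conventions are in force everywhere.
\begin{enumerate}
\item $S$ is a noetherian scheme of finite Krull dimension, and $\Sm_S$ is the category of smooth $S$-schemes of finite type. (Dropping quasi-compactness changes neither the Zariski nor the Nisnevich sheaves.)
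\item $X_{(x)}=\Spec\cO_{X,x}$. For a point $s$ or a closed subscheme $Z$ of $S$, we write $X_s$ and $X_Z$ for the base changes of $X$.
\item An $S$-scheme is \emph{essentially smooth} if it is smooth of finite type over $S$ or over some $X_{(x)}$ with $X\in\Sm_S$. Such a scheme is noetherian of finite dimension, and is a limit of objects of $\Sm_S$ along affine open immersions. Its local schemes are again essentially smooth.
\item Given $V'\to V$ and a closed subset $Y\subset V$, we write $V'-Y$ for the complement of the preimage of $Y$.
\item A \emph{framed presheaf} is a presheaf of spaces on the $\infty$-category $\Corr^\fr(\Sm_S)$ of \cite{EHKSY} that takes finite sums to products. It is a $\tau$-sheaf, or is $\A^1$-invariant, if its restriction to $\Sm_S$ is.
\item $\Hgp_\tau(S)$ is the $\infty$-category of group-like $\A^1$-invariant framed $\tau$-sheaves.
\end{enumerate}
\end{notations}

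\section{Correspondences and supports}\label{sect:corr}

\subsection{Correspondences given by equations.}\label{sect:equations}
A \emph{framed correspondence} from $V$ to $X$ is a span of $S$-schemes
\[V\xleftarrow{\ r\ }W\xrightarrow{\ q\ }X\]
with $r$ finite syntomic, together with a trivialisation of the cotangent complex of $r$ in $K(W)$. These are the morphisms of a preadditive $\infty$-category, in which sums are disjoint unions \cite[\S\S3.2, 4]{EHKSY}. Precomposition with a morphism of schemes is base change, and postcomposition changes only $q$. For a unit $v$ on $V$, we denote by $\langle v\rangle$ the identity span of $V$ framed by the class of $v$ in $K_1(V)$. It is an automorphism of $V$, with inverse $\langle v^{-1}\rangle$.

Let $P\to\A^n_V$ be \'etale, and let $h_1,\dots,h_n$ be functions on $P$ whose zero scheme $W$ is finite over $V$. Then $W\to V$ is a relative complete intersection, hence syntomic. Its cotangent complex is $\cO_W^n\to\cO_W^n$, given by the Jacobian matrix of the $h_i$. Identifying the two terms gives a framing, which is compatible with base change in $V$. Thus every $S$-morphism $q\colon W\to X$ defines a framed correspondence.

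\begin{lemma}\label{lm:section}
In this situation, suppose that $V$ is local and that $e\colon V\to W$ is a section along which the Jacobian determinant is a unit $v$. Then $e(V)$ is open and closed in $W$, and the corresponding summand of the correspondence is $qe\circ\langle v\rangle$.
\end{lemma}
\begin{proof}
The morphism $W\to V$ is separated and is \'etale along $e$, which gives the first claim. The framing of $e(V)$ is the class of the Jacobian matrix in $K_1(V)$. Since $V$ is local, this is the class of its determinant.
\end{proof}

\subsection{Presheaves with supports.}\label{sect:supports}
Let $F$ be a group-like $\A^1$-invariant framed presheaf. We extend $F$ to framed correspondences between essentially smooth schemes by left Kan extension. Then
\begin{equation}\label{eq:cont}
F(\varprojlim V_\alpha)\simeq\varinjlim F(V_\alpha)
\end{equation}
for cofiltered limits with affine transition maps. Indeed, this holds for representable presheaves, because finite syntomic schemes and their $K$-theory are compatible with such limits, and both sides preserve colimits in $F$. In particular, the extension still takes sums to products and is group-like and $\A^1$-invariant.

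We may regard $F$ as a presheaf of connective spectra. For a closed subset $Y\subset X$ and an $X$-scheme $V$ put
\[F_Y(V)=\fib\big(F(V)\to F(V-Y)\big),\]
where the fibre is taken in all spectra. A \emph{correspondence of pairs} $\Phi\colon(V,T)\to(X,Y)$ is a framed correspondence with $q^{-1}(Y)\subset r^{-1}(T)$ as sets. Its restriction to $V-T$ factors through $X-Y$. The factorisation is unique, because $\Corr^\fr(-,X-Y)\to\Corr^\fr(-,X)$ is an inclusion of connected components. Hence $\Phi$ induces a map
\[\Phi^*\colon\pi_*F_Y(X)\to\pi_*F_T(V).\]
These maps respect composition and sums. If $q^{-1}(Y)=\emptyset$, then $\Phi^*$ factors through $\pi_*F_\emptyset(V)=0$. By $\A^1$-invariance, $F_T(V)\simeq F_T(V\times\A^n)$. So for any $V'\to V$, all $V$-morphisms $V'\to V\times\A^n$ induce the same map on $\pi_*F_T$.

\section{Excision and the Zariski fibre topology}\label{sect:zf}

\begin{definition}
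A \emph{Nisnevich square} is given by an \'etale morphism $p\colon X'\to X$ of finite type and a closed subscheme $Y\subset X$ over which $p$ is an isomorphism. It is a \emph{Zariski square} if $p$ is an open immersion. It is a \emph{$\tf$-square} \cite{DKO} if $p$ is affine and $Y=X_Z$ for a closed subscheme $Z\subset S$.

The topologies $\nis$, $\zar$ and $\tf$ on $\Sm_S$ are generated by the respective coverings $\{X',X-Y\}$ of $X$ and by the empty covering of $\emptyset$. The topology $\zf$ is generated by $\zar$ and $\tf$.
\end{definition}

Thus $\zf\subset\nis$. Over a field $Z$ is $\emptyset$ or $S$, so $\zf=\zar$.

\begin{definition}
Given a presheaf $F$, we call $V'\to V$ \emph{excisive along} a closed subset $Y\subset V$ if
\[F(V)\to F(V')\times_{F(V'-Y)}F(V-Y)\]
is an equivalence of spaces.
\end{definition}

Voevodsky's criterion \cite[Theorem 3.2.5]{AHW} says that, for $\tau=\zar,\tf,\nis$, a presheaf with $F(\emptyset)\simeq *$ is a $\tau$-sheaf if and only if $p$ is excisive along $Y$ for every $\tau$-square $(p,Y)$ in $\Sm_S$. The pasting law for pullback squares gives two rules.
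\begin{itemize}
\item[(P1)] Suppose that $V''\to V'$ is excisive along the preimage of $Y$. Then $V'\to V$ is excisive along $Y$ if and only if $V''\to V$ is.
\item[(P2)] Suppose that $Y_0\subset Y$ is closed and that $V'-Y_0\to V-Y_0$ is excisive along $Y-Y_0$. Then $V'\to V$ is excisive along $Y$ if and only if it is excisive along $Y_0$.
\end{itemize}

In the rest of this section
\begin{itemize}
\item $F\in\Hgp_\zf(S)$,
\item $U$ is an essentially smooth local scheme whose closed point $x$ lies over $s\in S$.
\end{itemize}
Zariski squares and $\tf$-squares of essentially smooth schemes are limits of such squares in $\Sm_S$. So they are excisive for $F$ by \eqref{eq:cont}.

\begin{lemma}\label{lm:zar}
Let $V\to U$ be \'etale of finite type, with exactly one point $x'$ over $x$. Then $V\to U$ is excisive along $x$ if and only if $V_{(x')}\to U$ is.
\end{lemma}
\begin{proof}
The point $x'$ is closed in $V$, so each of its open neighbourhoods is excisive along $x'$. By \eqref{eq:cont}, so is $V_{(x')}\to V$. Now apply (P1).
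\end{proof}

\begin{definition}
A \emph{local neighbourhood} of $U$ is a morphism $U'=V_{(x')}\to U$, where $V$ is \'etale over $U$ and $x'$ is a point over $x$ with $k(x')=k(x)$.
\end{definition}

\begin{lemma}\label{lm:tf}
A local neighbourhood $U'\to U$ for which $U'_s\to U_s$ is an isomorphism is excisive along $x$.
\end{lemma}
\begin{proof}
Let $Z$ be the reduced closure of $s$, so that $U_Z=U_s$. Write $U'=V_{(x')}$ with $V$ affine and \'etale over $U$. Then $U_s\cong U'_s\to V_s$ is a section of an affine \'etale morphism, so it is an open and closed immersion. After inverting a lift to $\cO(V)$ of the corresponding idempotent, we have $V_s\cong U_s$. Now $(V\to U,\,U_s)$ and its restriction to $U-x$ are $\tf$-squares. By (P2), $V\to U$ is excisive along $x$, and Lemma \ref{lm:zar} applies.
\end{proof}

\section{A relative curve}\label{sect:curve}

\begin{lemma}\label{lm:finite}
Let $U=\Spec A$ be a noetherian local scheme and let $C$ be an affine $U$-scheme of finite type. Let $z\in\cO(C)$ be a non-zero-divisor whose zero scheme $\Delta$ maps isomorphically to $U$. After replacing $C$ by an affine open neighbourhood of $\Delta$, there is a function $\rho\in z^2\cO(C)$ such that $\rho\colon C\to\A^1_U$ is finite.
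\end{lemma}
\begin{proof}
Let $\overline C$ be any projective closure of $C$ over $U$, and let $\cJ$ be the ideal sheaf of $\overline C-C$. The section $\Delta$ is closed in $\overline C$, so it is an effective Cartier divisor there. It does not meet $\overline C-C$, so we have exact sequences
\[0\to\cJ((m-1)\Delta)\to\cJ(m\Delta)\to\cO(m\Delta)|_\Delta\to0.\]
Since $\Delta$ is affine, the maps $H^1(\overline C,\cJ((m-1)\Delta))\to H^1(\overline C,\cJ(m\Delta))$ are surjective. Since $H^1(\overline C,\cJ)$ is a noetherian $A$-module, they are bijective for large $m$. For such an $m\geqslant2$, a generator of $\cO(m\Delta)|_\Delta$ lifts to a global section $\sigma$ of $\cJ(m\Delta)\subset\cO(m\Delta)$.

The section $\sigma$ vanishes on $\overline C-C$ and nowhere on $\Delta$. Hence $C_1=\{\sigma\ne0\}$ is an affine open neighbourhood of $\Delta$ in $C$. Let $\sigma_0$ be the canonical section of $\cO(m\Delta)$, with zero scheme $m\Delta$. Then $[\sigma_0:\sigma]\colon\overline C\to\mathbb P^1_U$ is a proper morphism, and its restriction over $\A^1_U$ is $\rho=\sigma_0/\sigma\colon C_1\to\A^1_U$. So $\rho$ is proper and affine, hence finite, and it is divisible by $z^m$.
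\end{proof}

\begin{proposition}\label{prop:curve}
Let $X$ be an affine scheme \'etale over $\A^n_S$, let $x\in X$ lie over $s\in S$, and put $U=X_{(x)}$. Let $D\subset X$ be a closed subset that does not contain the generic point $\xi$ of $U_s$. Then there are an affine $U$-scheme $C$, an $S$-morphism $q\colon C\to X$ and functions $z,\rho\in\cO(C)$ with the following properties.
\begin{itemize}
\item[(C1)] The morphism $z\colon C\to\A^1_U$ is \'etale, and the zero scheme of $z$ maps isomorphically to $U$. We denote its closed point by $c$.
\item[(C2)] Modulo $z^2$, the morphism $q$ agrees with the composite $C\to U\to X$.
\item[(C3)] If a point of the closed fibre $C_x$ is sent into $D$ by $q$, then it is $c$.
\item[(C4)] The morphism $\rho\colon C\to\A^1_U$ is finite, and $\rho\in z^2\cO(C)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $y_1,\dots,y_n$ be the \'etale coordinates. Choose $d\in\cO(X)$ vanishing on $D$ but not at $\xi$. The completed local ring of $X\times_S\Spec k(x)$ at the diagonal rational point is $k(x)[[\delta_1,\dots,\delta_n]]$, where $\delta_i=y_i-y_i(x)$. It is faithfully flat over $\cO(U_s)$, so $d$ becomes a non-zero power series. We can choose $m_1,\dots,m_n\geqslant2$ such that
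\begin{equation}\label{eq:nonzero}
d(z^{m_1},\dots,z^{m_n})\neq0\quad\text{in }k(x)[[z]].
\end{equation}
Indeed, take $m_i=M^{n+1-i}$, where $M\geqslant2$ exceeds the degree of the lexicographically least monomial of $d$. That monomial then gives a strictly lower power of $z$ than any other.

Define $C\subset X\times_SU\times\A^1$ by the equations
\[y_i\otimes1=1\otimes y_i+z^{m_i},\qquad i=1,\dots,n,\]
where $z$ is the coordinate on $\A^1$, and let $q$ be the first projection. The morphism $C\to\A^1_U$ is a base change of $X\to\A^n_S$, so it is \'etale. Since all $m_i\geqslant2$, the diagonal gives a section of it over the local scheme $\{z^2=0\}\subset\A^1_U$. This section is open in $\{z^2=0\}\subset C$. Let $c$ be its closed point. Then (C1) and (C2) hold on every small enough affine neighbourhood of $c$.

The image of $q^*d$ in $\widehat\cO_{C_x,c}=k(x)[[z]]$ is the series \eqref{eq:nonzero}. So near $c$ the function $q^*d$ has no zero on the smooth curve $C_x$, except possibly $c$. Shrinking $C$ gives (C3). Shrinking it once more by Lemma \ref{lm:finite} gives (C4).
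\end{proof}

\section{\'Etale excision and Nisnevich descent}

In this section
\begin{itemize}
\item $F$ is a group-like $\A^1$-invariant framed presheaf,
\item $U=\Spec A$ is an essentially smooth local scheme, with maximal ideal $\fm$ and closed point $x$ over $s\in S$,
\item $\xi$ is the generic point of the regular local scheme $U_s$.
\end{itemize}

\subsection{Excision for standard neighbourhoods.}\label{sect:standard}
Consider a monic polynomial
\[f=t\,g(t)+a\in A[t],\qquad a\in\fm,\quad g(0)\notin\fm.\]
It defines a local neighbourhood $U_f=\Spec\,(A[t]/f)_{(\fm,t)}$ of $U$. We write $f'=df/dt$.

\begin{theorem}\label{th:standard}
Suppose that $f$ is irreducible over $k(\xi)$. Then $F_x(U)\to F_x(U_f)$ is an equivalence of spectra. In particular, $U_f\to U$ is excisive along $x$.
\end{theorem}
\begin{proof}
If $x=\xi$, then $f$ is linear and $U_f=U$. So assume that $x\ne\xi$. Write $U'=U_f$, and let $\theta\in\cO(U')$ be the class of $t$.

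\smallskip
\emph{Step 1: reduction to two identities.}
Write $U$ as the local scheme at $x$ of a smooth scheme that is \'etale over $\A^n_S$ and over which the monic polynomial $f$ is defined. A \emph{model} consists of an affine open neighbourhood $X=\Spec R$ of $x$ in that scheme and a multiple $u\in R[t]$ of $f'$ with $u(0)\notin\fm$. For a model put
\[\widetilde X=\Spec R[t]/f,\qquad X'=\{u\neq0\}\subset\widetilde X.\]
Then $\widetilde X$ is finite over $X$ and $X'$ is \'etale over $X$. Let $Y\subset X$ be the closure of $x$, and let $Y'$ be its preimage in $X'$. We write $j\colon U\to X$ and $j'\colon U'\to X'$ for the canonical maps, and $p$ for both $X'\to X$ and $U'\to U$.

For every model we shall construct a correspondence of pairs $\Phi\colon(U,x)\to(X',Y')$ such that
\begin{equation}\label{eq:goal}
\begin{aligned}
\Phi^*p^*&=\langle f'(0)\rangle^*\,j^*&&\colon\ \pi_*F_Y(X)\to\pi_*F_x(U),\\
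p^*\Phi^*&=\langle f'(\theta)\rangle^*\,j'^*&&\colon\ \pi_*F_Y(X')\to\pi_*F_x(U').
\end{aligned}
\end{equation}
This suffices. Indeed, $U$ is the limit of the schemes $X$, and for fixed $X$ the scheme $U'$ is the limit of the schemes $X'$. Suppose that $\alpha\in\pi_*F_x(U)$ and $p^*\alpha=0$. By \eqref{eq:cont} there is a model on which $\alpha=j^*\beta$ and $p^*\beta=0$, and the first identity gives $\alpha=0$. Likewise, every element of $\pi_*F_x(U')$ lies in the image of $j'^*$ for some model. The automorphism $\langle f'(\theta)\rangle^*$ does not depend on the model, so the second identity shows that $p^*$ is surjective.

\smallskip
\emph{Step 2: the family.}
Fix a model. Let $D\subset X$ be the union of $Y$ and the image of $\widetilde X-X'$. It is closed, and we claim that $\xi\notin D$. We have $\xi\notin Y$ because $\xi\ne x$. Since $f$ is irreducible over $k(\xi)$, the scheme $\widetilde X$ has exactly one point over $\xi$. That point lies in $X'$, because the open set $p(X')$ contains $x$ and hence $\xi$. This proves the claim.

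Take $C,q,z,\rho$ from Proposition \ref{prop:curve}. Let $t,\lambda,\mu$ be coordinates on $\A^3$, and define $W\subset C\times\A^3$ as the zero scheme of
\begin{equation}\label{eq:family}
h_1=t\,g(t)+\lambda a,\qquad h_2=z+\rho^N+\mu\,a\,u(t)-t.
\end{equation}
Here $a$ and the coefficients of $g$ and $u$ are pulled back to $C$ \emph{along $q$}.

For large $N$, the scheme $W$ is finite over $U\times\A^2=\Spec A[\lambda,\mu]$. To see this, note that $h_1$ is monic in $t$, so by (C4) the scheme $\{h_1=0\}$ is finite over $\Spec A[\lambda,\mu,\rho]$. On this scheme the function $w=t-z-\mu au(t)$ therefore satisfies an equation
\[w^k+b_1(\rho)w^{k-1}+\dots+b_k(\rho)=0,\]
where the $b_i$ are polynomials over $A[\lambda,\mu]$. Fix $N\geqslant1$ greater than their degrees. On $W$ we have $w=\rho^N$, and the equation becomes a monic equation for $\rho$ over $A[\lambda,\mu]$. This proves finiteness.

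By Section \ref{sect:equations}, applied with the \'etale coordinates $(t,z)$, the pair $(W,q)$ is a framed correspondence from $U\times\A^2$ to $X$. We record two facts about it.
\begin{itemize}
\item[(a)] \emph{A point of $W$ that lies over $x\in U$ and is sent into $D$ by $q$ satisfies $z=t=0$.} By (C3) its image in $C$ is $c$. The functions $z$, $\rho$ and $a$ vanish at $c$, so $h_2=-t$ there.
\item[(b)] \emph{On $\{z=0\}$ the Jacobian determinant $\partial(h_1,h_2)/\partial(t,z)$ equals $f'(t)$.} By (C2) and (C4), the derivatives in $z$ of $\rho$ and of all functions pulled back along $q$ vanish on $\{z=0\}$. So $\partial h_1/\partial z=0$ and $\partial h_2/\partial z=1$ there, while $\partial h_1/\partial t=f'(t)$.
\end{itemize}

\smallskip
\emph{Step 3: two special members.}
The elements $g(\theta)$ and $u(\theta)$ are units on $U'$. Put $\gamma=-(g(\theta)u(\theta))^{-1}$. Then $f(\theta)=0$ gives $\gamma au(\theta)=\theta$. Consider the base change $W_V$ of $W$ along each of the following two $U$-morphisms $V\to U\times\A^2$. In both cases \eqref{eq:family} shows that $W_V\to V$ has the indicated section $e$:
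\[
\begin{array}{llll}
\text{(i)}&V=U,&(\lambda,\mu)=(0,0),&e\colon\ z=0,\ t=0;\\[2pt]
\text{(ii)}&V=U',&(\lambda,\mu)=(1,\gamma),&e\colon\ z=0,\ t=\theta.
\end{array}
\]
By (b), the Jacobian determinant along $e$ is the unit $f'(0)$ in case (i) and the unit $f'(\theta)$ in case (ii). So $W_V=e(V)\sqcup W^\circ$ by Lemma \ref{lm:section}.

Moreover, $q(W^\circ)\cap D=\emptyset$. Otherwise the closed subset $W^\circ\cap q^{-1}(D)$, being finite over the local scheme $V$, would have a point in the closed fibre. By (a), that point would be the closed point of $e(V)$, which is not in $W^\circ$.

\smallskip
\emph{Step 4: the first identity.}
The function $a$ vanishes on $Y$, so on $q^{-1}(Y)$ the equations \eqref{eq:family} do not involve $\lambda$ or $\mu$. Hence the subset $W\cap q^{-1}(Y)$ is the product of $\A^2$ with its fibre at $(0,0)$. By case (i), this fibre is the single point $e(x)$. Therefore $W$ is a correspondence of pairs
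\[(U\times\A^2,\ x\times\A^2)\to(X,Y).\]
Its members $W_{1,0}$ and $W_{0,0}$ induce the same map, by $\A^1$-invariance. The summand $W^\circ$ of $W_{0,0}$ induces zero, and the other summand is $j\circ\langle f'(0)\rangle$. So
\begin{equation}\label{eq:first}
W_{1,0}^*=\langle f'(0)\rangle^*j^*.
\end{equation}

Let $W_1\subset W$ be the subscheme $\lambda=1$. There $h_1=f$, so we get a morphism $(q,t)\colon W_1\to\widetilde X$. We claim that it lands in $X'$. On $\{u=0\}$ the equations do not involve $\mu$, so $W_1\cap\{u=0\}=E\times\A^1$ with $E$ finite over $U$. Also $q(E)\subset D$ by the definition of $D$. If $E$ were non-empty, it would have a point over $x$, and by (a) this point would satisfy $z=t=0$. This is impossible, since $u(0)\notin\fm$.

Thus $W_1$ is a correspondence of pairs
\[(U\times\A^1,\ x\times\A^1)\to(X',Y').\]
We define $\Phi$ as its member at $\mu=0$. Then $p\circ\Phi=W_{1,0}$, so \eqref{eq:first} is the first identity of \eqref{eq:goal}.

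\smallskip
\emph{Step 5: the second identity.}
The composite $\Phi\circ p$ is the base change of $W_1$ along $(p,0)\colon U'\to U\times\A^1$. By $\A^1$-invariance, it induces the same map as the base change along $(p,\gamma)$, which is case (ii). There the summand $W^\circ$ avoids $Y'$ and induces zero. The other summand is $j'\circ\langle f'(\theta)\rangle$, because $(q,t)\circ e=j'$. This is the second identity.
\end{proof}

\subsection{Excision for local neighbourhoods.}\label{sect:local}

\begin{proposition}\label{prop:local}
If $F$ is a $\zf$-sheaf, then every local neighbourhood $U'\to U$ is excisive along $x$.
\end{proposition}
\begin{proof}
Put $B=\cO(U_s)$. By the local structure of \'etale morphisms \cite[18.4.6]{EGA}, we have $\cO(U'_s)\cong(B[t]/\bar f)_{\mathfrak n}$ for a monic polynomial $\bar f$ and a maximal ideal $\mathfrak n$ not containing $\bar f'$. The residue field extension is trivial, so after translating $t$ we have $\mathfrak n=(\fm,t)$. Then $0$ is a simple root of $\bar f$ modulo $\fm$.

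The ring $B$ is a normal domain, so the monic irreducible factors of $\bar f$ over $k(\xi)$ lie in $B[t]$. Exactly one of them lies in $(\fm,t)$. Discarding the others does not change the local ring, so we may assume that $\bar f$ is irreducible over $k(\xi)$. Lift it to a monic polynomial $f\in A[t]$. Then $(U_f)_s\cong U'_s$ over $U_s$, and $U_f\to U$ is excisive along $x$ by Theorem \ref{th:standard}.

Let $U''$ be the localisation of $U'\times_UU_f$ at its unique point over $x$. It is a local neighbourhood of both $U'$ and $U_f$. Its fibre $U''_s$ is the localisation of $U'_s\times_{U_s}U'_s$ at the closed point of the diagonal, and the diagonal is open. So both projections from $U''$ are isomorphisms over $s$, and both are excisive by Lemma \ref{lm:tf}. Now (P1) shows first that $U''\to U$ is excisive along $x$, and then that $U'\to U$ is.
\end{proof}

\subsection{The comparison over a base scheme.}\label{sect:global}

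\begin{theorem}\label{th:main}
Every $F\in\Hgp_\zf(S)$ is a Nisnevich sheaf. Hence $\Hgp_\nis(S)=\Hgp_\zf(S)$ as full subcategories of the $\infty$-category of framed presheaves.
\end{theorem}
\begin{proof}
Let $(p\colon X'\to X,\,Y)$ be a Nisnevich square with $X$ essentially smooth. We show that $p$ is excisive along $Y$ by induction on $\dim X$, starting from $X=\emptyset$. As $V$ runs over the open subsets of $X$, the maps
\[F(V)\to F(p^{-1}V)\times_{F(p^{-1}V-Y)}F(V-Y)\]
form a morphism of Zariski sheaves of spaces on $X$. On a noetherian scheme of finite dimension, such a morphism is an equivalence if it is one on all stalks (\cite{BG}; see also \cite[\S7.2.4]{HTT}). So by \eqref{eq:cont} we may assume that $X$ is local, with closed point $x$.

If $Y=\emptyset$, there is nothing to prove. Otherwise $x\in Y$, so $x$ has a unique preimage $x'$, and $k(x')=k(x)$. Since $\dim(X-x)<\dim X$, the induction hypothesis and (P2) let us replace $Y$ by $\{x\}$. Lemma \ref{lm:zar} lets us replace $X'$ by $X'_{(x')}$. Proposition \ref{prop:local} finishes the proof.
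\end{proof}

As in \cite{DS}, let $\SH^\fr_\tau(S)$ and $\DM_\tau(S)$ be the stabilisations, with respect to $S^1$ and $\mathbb G_m$, of the $\infty$-categories of $\A^1$-invariant $\tau$-sheaves on framed and on finite correspondences respectively.

\begin{corollary}\label{cor:stable}
There are equivalences $\SH^\fr_\zf(S)\simeq\SH^\fr_\nis(S)$ and $\DM_\zf(S)\simeq\DM_\nis(S)$. In particular, $\DM_\zar(k)\simeq\DM_\nis(k)$ for every field $k$.
\end{corollary}
\begin{proof}
The terms of a spectrum are loop objects, hence group-like, and the loop functors do not depend on the topology. This gives the first equivalence. Taking the cycle of a finite flat span is a functor from framed to finite correspondences that preserves sums and is compatible with the functors from $\Sm_S$, see \cite[\S5.3]{EHKSY}. Descent and $\A^1$-invariance depend only on the restriction to $\Sm_S$. So Theorem \ref{th:main} applies to presheaves on finite correspondences as well.
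\end{proof}

The same argument applies to any preadditive $\infty$-category of correspondences that receives such a functor from $\Corr^\fr(\Sm_S)$. Together with Hoyois's equivalence $\SH(S)\simeq\SH^\fr_\nis(S)$ \cite{Hoy}, the corollary also gives $\SH(S)\simeq\SH^\fr_\zf(S)$.

The last example is not needed for the proof. It shows that $\zf$ cannot be replaced by $\zar$ in Theorem \ref{th:main}, in line with an expectation stated in \cite{DS}.

\begin{example}
Let $S=\Spec\mathbb Q[\varpi]_{(\varpi)}$, with closed point $s$. Let $S'=\Spec\mathbb Q[t]_{(t)}$, mapping to $S$ by $\varpi=t(t+1)^2$. This morphism is affine \'etale, is an isomorphism over $s$, and has no section. The presheaf $X\mapsto H^0(X_s,\mathbb Z)$ has transfers along finite flat morphisms. Define an $\A^1$-invariant subpresheaf $G$, taking sums to products, by putting for connected $X$
\[G(X)=\begin{cases}H^0(X_s,\mathbb Z)&\text{if there is an $S$-morphism }X\to S',\\0&\text{otherwise.}\end{cases}\]

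It is stable under transfers. Indeed, let $V$ be connected with $V_s\ne\emptyset$, and let $W\ne\emptyset$ be finite flat over $V$ with an $S$-morphism to $S'$. The image of $W$ in $V\times_SS'$ is open, and is finite \'etale over $V$. It has degree one, as we see over $V_s$. So $V$ maps to $S'$.

It is also a Zariski sheaf. Suppose that a non-empty open subset of a connected $X\in\Sm_S$ maps to $S'$. Then $t$ extends to $X$ by normality, and $t+1$ is invertible because $X_s$ is reduced, so $X$ maps to $S'$. Hence on the Zariski site of any connected $X$ the presheaf $G$ is either zero or the direct image of the constant sheaf on $X_s$.

Thus $G\in\Hgp_\zar(S)$. But $G(S)=0$ and $G(S')=\mathbb Z$, while $G$ vanishes on both generic fibres. So $G$ is not a Nisnevich sheaf.
\end{example}

\end{document}
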